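\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sy}{\mathbb{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Trace-positive forms and sums of Hermitian squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two cones of homogeneous polynomials in non-commuting variables: the forms with non-negative trace on all real symmetric matrices, and the sums of Hermitian squares and commutators. For $n$ variables and degree $2d$ we prove that the cones agree exactly when $n=1$, $d=1$ or $(n,2d)=(2,4)$. In particular, they differ for binary sextics and for ternary quartics. In contrast, we show that they agree on quartics with vanishing abelianization, in any number of variables. This follows from a realization theorem, which we prove using vector bundles on a torus: up to closure, the Bianchi identity is the only constraint on the positive semidefinite Gram matrices of commutators of symmetric matrices. These results answer questions of Keren \cite{Keren}.
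\end{abstract}
\maketitle

\section{Introduction}

A polynomial $f\in\R\langle X_1,\ldots,X_n\rangle$ in non-commuting variables is called \emph{trace-positive} if $\Tr f(A_1,\ldots,A_n)\geq 0$ for all real symmetric matrices $A_1,\ldots,A_n$ of any common size. A \emph{Hermitian square} is a polynomial $g^*g$, where $g^*$ arises from $g$ by reversing all words. Hermitian squares have non-negative trace and commutators have trace zero, so every sum of Hermitian squares and commutators is trace-positive. We write $\Theta_{n,2d}\subseteq\mathcal{P}_{n,2d}$ for the two resulting cones of forms (homogeneous polynomials) of degree $2d$.

For commuting variables, Hilbert \cite{Hilbert} found that non-negative forms and sums of squares agree only for binary forms, quadratic forms and ternary quartics. For non-commuting variables, Helton \cite{Helton} and McCullough \cite{McCullough} proved that a polynomial whose values are positive semidefinite matrices is always a sum of Hermitian squares. Trace-positivity lies between these two notions. Klep and Schweighofer related it to Connes' embedding problem \cite{KS1} and studied it in connection with the Bessis--Moussa--Villani conjecture \cite{KS2}. Membership in $\Theta_{n,2d}$ is the basic semidefinite certificate in trace optimization \cite{BCKP}.

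It is natural to ask for which $(n,2d)$ this certificate always exists. Inhomogeneous polynomials of low degree were considered by Burgdorf and Klep \cite{BK} and by Quarez \cite{Quarez}. However, homogenization does not preserve trace-positivity, so the question for forms is a separate one. One of the Bessis--Moussa--Villani coefficients gives a binary form of degree $12$ without a certificate \cite{HJ,Haegele,KS2}. Recently, Keren \cite{Keren} proved that a certificate exists for every trace-positive binary sextic with \emph{vanishing abelianization}, i.e., one which becomes zero when the variables commute. Three questions are left open in \cite[Section 8]{Keren}:
\begin{enumerate}
\item What is the least degree of a trace-positive binary form without a certificate? It was known to lie between $6$ and $12$.
\item Does the theorem on vanishing abelianization have an analogue in more variables, in particular for ternary quartics?
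\item Does every trace-positive ternary quartic form have a certificate, as Hilbert's theorem would suggest?
\end{enumerate}
In this article we show that the least degree is $6$, that the analogue holds for quartics in every number of variables, and that the third question has a negative answer.

\smallskip
\paragraph{\bf Outline and contributions:} Section \ref{sec:cones} introduces the cones and identifies the quartics with vanishing abelianization with quadratic expressions in the commutators $[X_i,X_j]$.

Section \ref{sec:gram} studies the Gram matrices of such commutators. They are positive semidefinite and satisfy the first Bianchi identity. Theorem \ref{thm:gram} states that every matrix with these two properties is a limit of Gram matrices of commutators. By duality, every trace-positive quartic with vanishing abelianization is a sum of Hermitian squares and commutators (Theorem \ref{thm:quartic}). We also obtain a characterization of strongly non-negative curvature by a matrix inequality (Corollary \ref{cor:curv}).

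In Section \ref{sec:class} we drop the condition on the abelianization. We give an explicit sextic in $\mathcal{P}_{2,6}\setminus\Theta_{2,6}$ and extend it to all larger even degrees (Theorem \ref{thm:binary}). We then give an explicit quartic in $\mathcal{P}_{3,4}\setminus\Theta_{3,4}$ (Theorem \ref{thm:ternary}). Together with a direct treatment of binary quartics, this determines all cases of equality (Theorem \ref{thm:class}).

\section{Cones of tracial forms}\label{sec:cones}

\subsection{Basic properties}
Let $H_{n,d}$ be the span of the words of length $d$ in $X_1,\ldots,X_n$. For polynomials $f,g$ we write $f\equiv g$ if $f-g$ is a sum of commutators and of elements $h-h^*$. Thus words are identified up to rotation and reversal. The trace of $f$ at a tuple of real symmetric matrices depends only on the class of $f$.

Every class contains the symmetric polynomial $(f+f^*)/2$. If $f$ and $g$ are symmetric and $f\equiv g$, then symmetrizing shows that $f-g$ is a sum of commutators. So nothing is lost by working with classes.

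\begin{definition}
Let $\mathcal{T}_{n,2d}:=H_{n,2d}/\!\equiv$. We denote by $\mathcal{P}_{n,2d}\subset\mathcal{T}_{n,2d}$ the cone of trace-positive classes and by $\Theta_{n,2d}$ the cone of classes of sums $\sum_ig_i^*g_i$ with $g_i\in H_{n,d}$. The kernel of the abelianization map $\mathcal{T}_{n,2d}\to\R[X_1,\ldots,X_n]$ is denoted by $\mathcal{T}^0_{n,2d}$.
\end{definition}

The following facts are standard (cf.\ \cite{BCKP}). We include the short proof.

\begin{lemma}\label{le:closed}
The cone $\Theta_{n,2d}$ is closed. If $f\in H_{n,2d}$ and $f\equiv\sum_ig_i^*g_i$ for arbitrary polynomials $g_i$, then all $g_i$ lie in $H_{n,d}$.
\end{lemma}
\begin{proof}
We first show that $\sum_i g_i^*g_i\equiv0$ forces all $g_i$ to be zero. Taking traces, each $g_i$ vanishes on all tuples of symmetric matrices. Suppose that $g_i\ne0$ has degree $e$. Consider the Euclidean space with the words of length at most $e$ as an orthonormal basis. Let $S_j$ be left multiplication by $X_j$, with words of length $e$ sent to zero, and put $A_j=S_j+S_j^T$. The component of length $e$ of $g_i(A)1$ is the leading form of $g_i$, which is a contradiction.

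Applying this to the homogeneous components of largest and of smallest degree gives the second claim. It also shows that $\Theta_{n,2d}$ is the image of a cone of positive semidefinite matrices under a linear map whose kernel meets that cone only in $0$. Such an image is closed.
\end{proof}

For a matrix $m$ we write $\|m\|$ for the Frobenius norm and $\|m\|_4:=(\Tr (m^Tm)^2)^{1/4}$.

\subsection{Quartics with vanishing abelianization}
Put $c_{ij}:=[X_i,X_j]$. We regard a $2$-form $\omega=\sum_{i<j}\omega_{ij}e_i\wedge e_j\in\Lambda^2\R^n$ as a column vector indexed by the pairs $i<j$. Let $\Sy$ be the space of real symmetric matrices indexed by these pairs, with the trace inner product. Let $\Sy_+$ be its positive semidefinite cone.

\begin{definition}
For $R\in\Sy$ and a tuple $A=(A_1,\ldots,A_n)$ of real symmetric matrices we put
\[
f_R:=\sum_{i<j,\ k<l}R_{ij,kl}\,c_{ij}^*c_{kl},\qquad
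\Gamma(A)_{ij,kl}:=\Tr\big([A_i,A_j]^T[A_k,A_l]\big).
\]
The Bianchi map $b:\Sy\to\Lambda^4\R^n$ is given by
\[
b(G):=\sum_{i<j<k<l}(G_{ij,kl}-G_{ik,jl}+G_{il,jk})\,e_i\wedge e_j\wedge e_k\wedge e_l .
\]
Finally, $\mathcal{K}_n:=\Sy_+\cap\ker b$.
\end{definition}

Note that $\Tr f_R(A)=\langle R,\Gamma(A)\rangle$ and $b(\omega\omega^T)=\frac12\omega\wedge\omega$. In geometric language, $\mathcal{K}_n$ is the cone of positive semidefinite algebraic curvature operators.

\begin{lemma}\label{le:bianchi}
Every element of $\mathcal{T}^0_{n,4}$ is the class of some $f_R$. If $R\in(\ker b)^\perp$, then $f_R\equiv0$. In particular, $\Gamma(A)\in\mathcal{K}_n$ for every $A$.
\end{lemma}
\begin{proof}
The space $\mathcal{T}^0_{n,4}$ is spanned by differences of words related by a swap of two adjacent letters. After a rotation, the swap takes place in the last two positions. The first claim now follows from
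\[
c_{ij}^*c_{kl}\equiv2(X_iX_jX_lX_k-X_iX_jX_kX_l)\qquad\text{and}\qquad c_{ij}^*c_{kl}\equiv c_{kl}^*c_{ij}.
\]
The space $(\ker b)^\perp$ is spanned by the matrices representing the coordinates of $b$. For these, the Jacobi identity gives
\[
c_{ij}^*c_{kl}-c_{ik}^*c_{jl}+c_{il}^*c_{jk}\equiv-X_i\big([X_j,c_{kl}]-[X_k,c_{jl}]+[X_l,c_{jk}]\big)=0.
\]
Hence $\Gamma(A)\in\ker b$. Being a Gram matrix, $\Gamma(A)$ is positive semidefinite.
\end{proof}

\section{Gram matrices of commutators}\label{sec:gram}

The matrices $\Gamma(A)$ form a convex cone, since we may scale tuples and take direct sums. The aim of this section is to determine the closure of this cone.

\begin{thm}\label{thm:gram}
For every $n$, the closure of the set of all $\Gamma(A)$, where $A$ ranges over the $n$-tuples of real symmetric matrices of all sizes, equals $\mathcal{K}_n$.
\end{thm}

We first derive the consequence for sums of Hermitian squares.

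\begin{thm}\label{thm:quartic}
Every trace-positive quartic form with vanishing abelianization is a sum of Hermitian squares and commutators, i.e.,
\[
\mathcal{P}_{n,4}\cap\mathcal{T}^0_{n,4}=\Theta_{n,4}\cap\mathcal{T}^0_{n,4}\qquad\text{for all }n.
\]
The squares can be taken to be squares $g^*g$ of linear combinations $g$ of the $[X_i,X_j]$.
\end{thm}
\begin{proof}
By Lemma \ref{le:bianchi} the form is equivalent to some $f_R$. By Theorem \ref{thm:gram}, trace-positivity means that $R$ lies in the dual cone of $\mathcal{K}_n$. This dual cone is the closure of $\Sy_++(\ker b)^\perp$. The identity matrix lies in $\ker b$, so $(\ker b)^\perp$ meets $\Sy_+$ only in $0$, and the sum is already closed.

Thus $R=\sum_a\omega_a\omega_a^T+R'$ with $R'\in(\ker b)^\perp$. Lemma \ref{le:bianchi} gives $f_R\equiv\sum_ag_a^*g_a$ with $g_a=\sum_{i<j}(\omega_a)_{ij}c_{ij}$.
\end{proof}

Following Bettiol and Mendes \cite{BM}, an algebraic curvature operator $R\in\ker b$ has \emph{strongly non-negative curvature} if $R\in\Sy_++(\ker b)^\perp$. The argument above shows the following.

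\begin{cor}\label{cor:curv}
An algebraic curvature operator $R$ has strongly non-negative curvature if and only if $\langle R,\Gamma(A)\rangle\geq0$ for all tuples $A$ of real symmetric matrices.
\end{cor}

\begin{remark}
Matrices of size two give exactly the $\Gamma(A)=\omega\omega^T$ with $\omega$ decomposable. They therefore test for non-negative sectional curvature. This condition implies strongly non-negative curvature for $n\leq4$ by a theorem of Thorpe \cite{Thorpe}, but not for $n\geq5$ \cite{Zoltek}. So larger matrices are needed in Theorem \ref{thm:gram}.
\end{remark}

The proof of Theorem \ref{thm:gram} has three steps. We approximate an element of $\mathcal{K}_n$ using integral $2$-forms. We then read these forms as curvatures of line bundles on a torus whose direct sum is stably trivial. Finally, we compress the covariant derivatives to finitely many Fourier modes. The link between commutators of finite matrices and Chern classes on a torus is familiar from the theory of almost commuting matrices \cite{EL,HL}. Trivializing a bundle with vanishing Chern classes is the usual route to localized Wannier functions \cite{Panati}. In our setting, the Bianchi identity is the vanishing of the degree four part of the Chern character. The point is that the higher parts can be cancelled at arbitrarily small cost.

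\subsection{Integral two-forms}

\begin{lemma}\label{le:forms}
Let $G\in\mathcal{K}_n$ and $\varepsilon>0$. There exist $\eta_1,\ldots,\eta_m\in\Lambda^2\Z^n$, not necessarily distinct, and $c>0$ such that
\[
\Big\|G-c\sum_{a=1}^m\eta_a\eta_a^T\Big\|<\varepsilon\qquad\text{and}\qquad\sum_{a=1}^m\eta_a^{\wedge h}=0\quad\text{for all }h\geq1.
\]
\end{lemma}
\begin{proof}
We work with finitely supported measures $\mu$ on $\Lambda^2\Q^n$ with non-negative rational weights, and put
\[
G(\mu):=\int\eta\eta^T\,d\mu,\qquad M_h(\mu):=\int\eta^{\wedge h}\,d\mu.
\]
It suffices to find $\mu$ with $\|G-G(\mu)\|<\varepsilon$ and $M_h(\mu)=0$ for all $h\ge1$. The lemma then follows by clearing the denominators of the forms and of the weights.

Write $G=\sum_a\omega_a\omega_a^T$. Then $\sum_a\omega_a\wedge\omega_a=2b(G)=0$. Choose rational forms $\omega_a'$ close to $\omega_a$ and let
\[
\mu_0:=\tfrac12\sum_a(\delta_{\omega_a'}+\delta_{-\omega_a'}).
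\]
We have $M_1(\mu_0)=0$. Write $M_j(\mu_0)=\sum_{|I|=2j}m_Ie_I$ in the standard basis of $\Lambda^{2j}\Q^n$. We fix the $\omega'_a$ so close to the $\omega_a$ that
\[
\|G-G(\mu_0)\|<\varepsilon/3\qquad\text{and}\qquad\sum_{|I|=4}|m_I|<\varepsilon/3.
\]

Let $j\geq2$, $I=\{i_1<\cdots<i_{2j}\}$, $\sigma\in\{\pm1\}$, and let $t$ be a positive integer. Let $\nu_{I,\sigma,t}$ be the uniform probability measure on the forms
\[
t\,(\sigma_1e_{i_1}\wedge e_{i_2}+\cdots+\sigma_je_{i_{2j-1}}\wedge e_{i_{2j}}),\qquad\sigma_1,\ldots,\sigma_j\in\{\pm1\},\quad\sigma_1\cdots\sigma_j=\sigma.
\]
The product of a non-empty proper subset of the signs $\sigma_1,\dots,\sigma_j$ has mean zero. Moreover, the $(j+1)$-st exterior power of each of these forms vanishes. Therefore
\[
M_j(\nu_{I,\sigma,t})=\sigma\,j!\,t^je_I,\qquad M_h(\nu_{I,\sigma,t})=0\ \text{ for }1\le h\neq j,\qquad\Tr G(\nu_{I,\sigma,t})=jt^2.
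\]
Consequently, the measure
\[
\mu:=\mu_0+\sum_{j\geq2}\ \sum_{|I|=2j,\ m_I\neq0}\frac{|m_I|}{j!\,t^j}\,\nu_{I,-\sgn m_I,t}
\]
satisfies $M_h(\mu)=0$ for all $h\geq1$. The matrix $G(\mu)-G(\mu_0)$ is positive semidefinite, so its norm is at most its trace. This trace equals
\[
\sum_{|I|=4}|m_I|+\sum_{j\geq3}\frac{t^{2-j}}{(j-1)!}\sum_{|I|=2j}|m_I|,
\]
which is smaller than $2\varepsilon/3$ for large $t$.
\end{proof}

\subsection{Connections on the torus}
Let $\T:=\R^n/\Z^n$, with coordinates $\theta_1,\ldots,\theta_n$. We use two classical facts.
\begin{enumerate}
\item[(a)] For every $\eta\in\Lambda^2\Z^n$ there is a Hermitian line bundle $L_\eta$ on $\T$ with a unitary connection of curvature $-2\pi\mathrm{i}\sum_{j<k}\eta_{jk}\,d\theta_j\wedge d\theta_k$ \cite{Kostant}. By Chern--Weil theory, its Chern character is $\exp(\eta)\in\Lambda^\bullet\Q^n=H^\bullet(\T;\Q)$.
\item[(b)] For a finite complex with torsion-free integral cohomology, such as $\T$, the Chern character is injective on $K^0$ \cite{AH}. Hence a complex vector bundle on $\T$ whose Chern character equals its rank becomes trivial after adding a trivial bundle.
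\end{enumerate}
For a tuple $V=(V_1,\ldots,V_n)$ of smooth maps from $\T$ to the skew-Hermitian $N\times N$ matrices, we put
\[
F_{jk}:=\partial_jV_k-\partial_kV_j+[V_j,V_k],\qquad\Gamma_\T(V)_{ij,kl}:=\int_\T\Tr(F_{ij}^*F_{kl})\,d\theta .
\]
Here $F^*$ is the conjugate transpose. The entries of $\Gamma_\T(V)$ are real, because the $F_{jk}$ are skew-Hermitian.

\begin{lemma}\label{le:conn}
Every $G\in\mathcal{K}_n$ is a limit of matrices $c\,\Gamma_\T(V)$, where $c>0$ and the entries of the $V_j$ are trigonometric polynomials.
\end{lemma}
\begin{proof}
Take $\eta_1,\ldots,\eta_m$ from Lemma \ref{le:forms} and let $E:=L_{\eta_1}\oplus\cdots\oplus L_{\eta_m}$. Then $\ch(E)=\sum_a\exp(\eta_a)=m$. By (b), the bundle $E\oplus\C^{m'}$ is trivial for some $m'$. Give it the direct sum connection, with the trivial flat connection on $\C^{m'}$.

A continuous trivialization can be smoothed and then made unitary by the Gram--Schmidt process. In such a trivialization the covariant derivatives have the form $\partial_j+V_j$ with $V_j$ smooth and skew-Hermitian. The curvature components are the $F_{jk}$ defined above. The functions $\Tr(F_{ij}^*F_{kl})$ do not depend on the unitary frame, so we can compute them in local frames adapted to the direct sum. This gives
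\[
\Gamma_\T(V)=4\pi^2\sum_a\eta_a\eta_a^T.
\]
The Fej\'er means of the $V_j$ are skew-Hermitian trigonometric polynomials which converge to $V_j$ in the $C^1$ norm. Since $\Gamma_\T$ is continuous in this norm, the claim follows.
\end{proof}

\subsection{Finite sections}

\begin{lemma}\label{le:sections}
If the entries of the $V_j$ are trigonometric polynomials, then $\Gamma_\T(V)$ is a limit of matrices $\Gamma(A)$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection of $L^2(\T;\C^N)$ onto the functions with frequencies in $\{-L,\ldots,L\}^n$, and let $Q:=1-P$. Let $M$ be multiplication by a fixed matrix-valued trigonometric polynomial. As $L\to\infty$, we have
\begin{equation}\label{eq:szego}
\Tr(PMP)=(2L+1)^n\int_\T\Tr M(\theta)\,d\theta,\qquad\operatorname{rank}(QMP)=O(L^{n-1}).
\end{equation}
The rank bound holds because $QMP$ annihilates all modes which are further from the boundary of the box than the degree of $M$. The operator norms of $PMP$ and $QMP$ are bounded independently of $L$.

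The operators $B_j:=-\mathrm{i}P(\partial_j+V_j)P$ are Hermitian on the finite-dimensional range of $P$. Since $\partial_j$ commutes with $P$, we have $Q(\partial_j+V_j)P=QV_jP$ and $P(\partial_j+V_j)Q=PV_jQ$. Using $[\partial_j+V_j,\partial_k+V_k]=F_{jk}$, we obtain
\[
[B_j,B_k]=-PF_{jk}P+PV_jQV_kP-PV_kQV_jP.
\]
The last two terms have bounded operator norm and rank $O(L^{n-1})$. So does $PF_{ij}^*QF_{kl}P$. Hence \eqref{eq:szego} gives
\[
\Tr\big([B_i,B_j]^*[B_k,B_l]\big)=\Tr(PF_{ij}^*F_{kl}P)+O(L^{n-1})=(2L+1)^n\,\Gamma_\T(V)_{ij,kl}+O(L^{n-1}).
\]
Now regard $B_j$ as a real symmetric matrix $A_j$ of twice the size. This replaces each trace by twice its real part. Therefore $\Gamma(A)/(2(2L+1)^n)$ converges to $\Gamma_\T(V)$, and the factor can be absorbed by scaling $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gram}]
The cone $\mathcal{K}_n$ is closed and contains all $\Gamma(A)$ by Lemma \ref{le:bianchi}. The reverse inclusion follows from Lemmas \ref{le:conn} and \ref{le:sections}.
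\end{proof}

\section{The cases of equality}\label{sec:class}

We now consider forms with arbitrary abelianization. The variables are called $X,Y,Z$, and $x,y,z$ denote real symmetric matrices.

\subsection{Binary quartics}
We examine the extreme rays of the dual cone, as Blekherman \cite{Blekherman} does in the commutative case.

\begin{prop}\label{prop:24}
We have $\Theta_{2,4}=\mathcal{P}_{2,4}$.
\end{prop}
\begin{proof}
The space $\mathcal{T}_{2,4}$ has the basis $X^4$, $X^3Y$, $X^2Y^2$, $XYXY$, $XY^3$, $Y^4$. For a linear functional $\ell$ on it, let
\[
M:=\big(\ell(u_iu_j)\big)_{i,j},\qquad (u_1,u_2,u_3):=\big(X^2,\tfrac12(XY+YX),Y^2\big).
\]
The map $\ell\mapsto M$ is an isomorphism onto the symmetric $3\times3$ matrices. Moreover, we have $\ell([X,Y]^*[X,Y])=4(M_{13}-M_{22})$. So every $\ell\in\Theta_{2,4}^*$ gives an element of the closed pointed cone
\[
K:=\{M\succeq0: M_{13}\geq M_{22}\}.
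\]

Suppose that $M\in K$ has rank at least two. The symmetric matrices whose range lies in the range of $M$ form a space of dimension at least three. It contains some $M'\notin\R M$ with $M'_{13}=M'_{22}$. Then $M\pm\varepsilon M'\in K$ for small $\varepsilon$, so $M$ is not extremal.

Hence $K$ is generated by matrices $vv^T$ with $v_1v_3\geq v_2^2$, and we may assume $v_1,v_3\geq0$. Choose $p,q\in\R^2$ with $p\cdot p=v_1$, $p\cdot q=v_2$ and $q\cdot q=v_3$, and put
\[
x=\begin{pmatrix}p_1&p_2\\p_2&-p_1\end{pmatrix},\qquad y=\begin{pmatrix}q_1&q_2\\q_2&-q_1\end{pmatrix}.
\]
Then $u_i(x,y)=v_iI$, so $vv^T$ corresponds to the functional $f\mapsto\frac12\Tr f(x,y)$. It follows that every trace-positive $f$ is non-negative on $\Theta_{2,4}^*$. By Lemma \ref{le:closed}, it lies in $\Theta_{2,4}$.
\end{proof}

\subsection{Binary forms of degree at least six}
Put $W:=X^2-Y^2$. For an integer $k\geq0$ and $\lambda>0$, consider the form of degree $2k+6$
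\[
f_{k,\lambda}:=Y^{2k}X^6-Y^{2k+6}-3Y^{2k+4}W-\tfrac52Y^{2k+2}W^2+\lambda Y^{2k}(WY+YW)^2.
\]
Expanding $X^6=(Y^2+W)^3$ shows that
\begin{equation}\label{eq:sextic}
f_{0,\lambda}\equiv W^3+\tfrac12Y^2W^2+\lambda(WY+YW)^2.
\end{equation}

\begin{thm}\label{thm:binary}
For every $k\geq0$ and all sufficiently large $\lambda$ we have $f_{k,\lambda}\in\mathcal{P}_{2,2k+6}\setminus\Theta_{2,2k+6}$. For $k=0$ one can take $\lambda=5/2$, so that
\[
2W^3+YW^2Y+5(WY+YW)^2\in\mathcal{P}_{2,6}\setminus\Theta_{2,6}.
\]
\end{thm}

We need some notation. Let $J$ be a symmetric matrix with $J^2=I$. The \emph{even} and \emph{odd} parts of a matrix $m$ are
\[
m_e:=\tfrac12(m+JmJ),\qquad m_o:=\tfrac12(m-JmJ).
\]
A product of even and odd matrices with an odd number of odd factors has trace zero.

We will use $J=\sgn(y)$, with the convention $\sgn(0)=1$. Work in an orthonormal eigenbasis of $y$, with eigenvalues $y_i$. Then $m_e$ retains the entries of $m$ with $\sgn y_i=\sgn y_j$, and $m_o$ retains the others. For the former we have $y_i^2+y_j^2\leq(y_i+y_j)^2$, and for the latter $y_i^2+y_j^2\leq(y_i-y_j)^2$. Hence every symmetric $m$ satisfies
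\begin{equation}\label{eq:parity}
\Tr(y^2m_e^2)\leq\tfrac12\|my+ym\|^2,\qquad\Tr(y^2m_o^2)\leq\tfrac12\|my-ym\|^2.
\end{equation}

\begin{lemma}\label{le:cubic}
Let $J$ be a symmetric involution and let $U\succeq0$ commute with $J$. Let $w$ be symmetric with $U+w\succeq0$. Put $\alpha:=\Tr(Uw_e^2)$ and $\beta:=\Tr(Uw_o^2)$. Then $\Tr(Uw^2)=\alpha+\beta$ and
\[
\Tr w^3\geq-\alpha-3\sqrt{\alpha\beta}.
\]
\end{lemma}
\begin{proof}
Write $a=w_e$, $b=w_o$ and $M=U+a$. The matrices $M+b=U+w$ and $M-b=J(U+w)J$ are positive semidefinite, and so is $M$. By parity,
\[
\Tr(Uw^2)=\alpha+\beta,\qquad\Tr w^3=\Tr a^3+3\Tr(ab^2).
\]
We have $\Tr a^3+\alpha=\Tr(aMa)\geq0$. It remains to prove $\Tr(ab^2)\geq-\sqrt{\alpha\beta}$, and for this we may assume $\Tr(ab^2)<0$.

Let $a=a_+-a_-$ be the decomposition into positive and negative parts. We apply the Cauchy--Schwarz inequality to each of the two semidefinite forms $(g,h)\mapsto\Tr(g^T(M\pm b)h)$, and then to the sum of the two resulting terms. This gives
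\begin{align*}
-\Tr(ab^2)\leq\Tr(a_-b^2)&=\tfrac12\Tr\big(a_-(M+b)b\big)-\tfrac12\Tr\big(a_-(M-b)b\big)\\
&\leq\Tr(a_-Ma_-)^{1/2}\,\Tr(bMb)^{1/2}.
\end{align*}
Finally, $\Tr(a_-Ma_-)=\Tr(Ua_-^2)-\Tr a_-^3\leq\alpha$ and $\Tr(bMb)=\beta+\Tr(ab^2)\leq\beta$.
\end{proof}

\begin{lemma}\label{le:positive}
The form $f_{k,\lambda}$ is trace-positive for all sufficiently large $\lambda$, and $f_{0,5/2}$ is trace-positive.
\end{lemma}
\begin{proof}
Let $w=x^2-y^2$ and $J=\sgn(y)$. For $k=0$ we apply Lemma \ref{le:cubic} with $U=y^2$. Since $3\sqrt{\alpha\beta}\leq\frac92\alpha+\frac12\beta$, we get
\[
\Tr w^3+\tfrac12\Tr(y^2w^2)\geq-5\alpha\geq-\tfrac52\|wy+yw\|^2,
\]
where the last step is \eqref{eq:parity}. In view of \eqref{eq:sextic}, this proves the second claim.

Now let $k\geq1$, and put
\[
r:=2k/3,\qquad E:=|y|^r,\qquad U:=Ey^2,\qquad\tilde w:=E^{1/2}wE^{1/2}.
\]
Then $U+\tilde w=E^{1/2}x^2E^{1/2}\succeq0$. The Lieb--Thirring inequality \cite{LT} states that $\Tr((ST)^3)\leq\Tr(S^3T^3)$ for $S,T\succeq0$. It gives
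\[
\Tr(y^{2k}x^6)\geq\Tr\big((U+\tilde w)^3\big)=\Tr y^{2k+6}+3\Tr(y^{2k+4}w)+3\Tr(U\tilde w^2)+\Tr\tilde w^3.
\]
By Lemma \ref{le:cubic} and the bound $3\sqrt{\alpha\beta}\leq9\alpha+\frac14\beta$, the last two terms add up to at least
\[
\tfrac{11}4\Tr(U\tilde w^2)-10\Tr(U\tilde w_e^2).
\]
We evaluate all terms which are quadratic in $w$ in an eigenbasis of $y$. With
\[
h(s,t):=\tfrac12|st|^r\big(|s|^{r+2}+|t|^{r+2}\big)
\]
we have $\Tr(U\tilde w^2)=\sum_{i,j}w_{ij}^2h(y_i,y_j)$. The sum for $\Tr(U\tilde w_e^2)$ is the same, but extends only over pairs with $\sgn y_i=\sgn y_j$. These satisfy $y_iy_j\geq0$. Therefore
\[
\Tr f_{k,\lambda}(x,y)\geq\sum_{i,j}w_{ij}^2\big(\kappa_0(y_i,y_j)+\lambda\kappa_1(y_i,y_j)\big),
\]
where
\begin{align*}
\kappa_0(s,t)&:=\big(\tfrac{11}4-10\cdot\mathbf{1}_{st\geq0}\big)h(s,t)-\tfrac54(s^{2k+2}+t^{2k+2}),\\
\kappa_1(s,t)&:=\tfrac12(s^{2k}+t^{2k})(s+t)^2.
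\end{align*}
Both functions are positively homogeneous of degree $2k+2$, so it suffices to study them on the unit circle. There $\kappa_1$ is continuous and non-negative, and it vanishes only at the two points with $t=-s$. The function $\kappa_0$ is bounded on the circle. It is continuous near these two points, where it takes the value $\frac14s^{2k+2}>0$. Hence $\kappa_0+\lambda\kappa_1\geq0$ for large $\lambda$.
\end{proof}

To exclude a certificate we restrict to a family of $2\times2$ matrices. This leads to a commutative sextic with four zeros on a grid, in the spirit of Robinson's examples \cite{Robinson}.

\begin{lemma}\label{le:notsos}
We have $f_{k,\lambda}\notin\Theta_{2,2k+6}$ for all $k$ and $\lambda$.
\end{lemma}
\begin{proof}
Let $\xi,\eta$ be commuting variables, and put
\[
x=\begin{pmatrix}\xi&0\\0&\eta\end{pmatrix},\qquad y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad p=\xi^2-1,\qquad q=\eta^2-1.
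\]
Then $y^2=I$, $w=\operatorname{diag}(p,q)$ and $wy+yw=(p+q)y$. So for every $k$,
\[
F(\xi,\eta):=\Tr f_{k,\lambda}(x,y)=p^3+q^3+\tfrac12(p^2+q^2)+2\lambda(p+q)^2.
\]
If $f_{k,\lambda}\equiv\sum_ig_i^*g_i$, then $F$ is the sum of the squares of the entries of the $g_i(x,y)$. Thus $F=|G|^2$ for a vector $G$ of real polynomials of degree at most three.

The vector $G$ vanishes at the four zeros $(\pm1,\pm1)$ of $F$. Dividing by $p$ and $q$ leaves a remainder spanned by $1,\xi,\eta,\xi\eta$. This remainder vanishes at the four points and is therefore zero. So there are constant vectors $a_0,a_1,a_2,b_0,b_1,b_2$ with
\[
G=(a_0+a_1\xi+a_2\eta)\,p+(b_0+b_1\xi+b_2\eta)\,q.
\]
On the circle $\xi^2+\eta^2=2$ we have $q=-p$ and $F=p^2$. Hence
\[
|(a_0-b_0)+(a_1-b_1)\xi+(a_2-b_2)\eta|^2=1
\]
on this circle. Averaging over the circle gives
\begin{equation}\label{eq:circle}
|a_1-b_1|^2+|a_2-b_2|^2\leq1.
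\end{equation}
On the other hand, the terms of degree six give $|a_1\xi^3+a_2\xi^2\eta+b_1\xi\eta^2+b_2\eta^3|^2=\xi^6+\eta^6$. Comparing coefficients, we find
\[
|a_1|^2=|b_2|^2=1,\qquad|a_2|^2+2a_1\cdot b_1=0,\qquad|b_1|^2+2a_2\cdot b_2=0.
\]
So the left side of \eqref{eq:circle} equals $2+2|a_2|^2+2|b_1|^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Combine Lemmas \ref{le:positive} and \ref{le:notsos}. The displayed sextic is equivalent to $2f_{0,5/2}$ by \eqref{eq:sextic}.
\end{proof}

\subsection{Ternary quartics}
The next example rests on a simple observation. If $x$ anticommutes with an involution that commutes with $z$, then $\Tr(zx^3)=0$. Squares of quadratic forms cannot detect this. Put
\[
D:=(XY+YX)^2+(Y^2-Z^2)^2+[Y,Z]^*[Y,Z]+[X,Z]^*[X,Z].
\]

\begin{thm}\label{thm:ternary}
The form $f:=X^4+Z^4-2(ZX^3+X^3Z)+10^7D$ lies in $\mathcal{P}_{3,4}\setminus\Theta_{3,4}$.
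\end{thm}

\begin{lemma}\label{le:odd}
Suppose that $\Tr x^4+\Tr z^4=1$ and $\delta:=(\Tr D(x,y,z))^{1/2}\leq1$. Then $|\Tr(zx^3)|\leq9\sqrt\delta$.
\end{lemma}
\begin{proof}
Take even and odd parts with respect to $J=\sgn(y)$, and put $\tilde x:=-JxJ$. Each of $x$, $\tilde x$ and $x_e$ has $\|\cdot\|_4$-norm at most one. By H\"older's inequality, a product of two of them has Frobenius norm at most one. Each of the four matrices $xy+yx$, $y^2-z^2$, $[y,z]$ and $[x,z]$ has Frobenius norm at most $\delta$.

By \eqref{eq:parity},
\[
\|zx_e\|^2=\Tr(y^2x_e^2)+\Tr\big((z^2-y^2)x_e^2\big)\leq\tfrac12\delta^2+\delta,
\]
so $\|x_ez\|=\|zx_e\|\leq2\sqrt\delta$. Next, let $u:=\|z_o^2\|$. Parity gives $\Tr(z^2z_o^2)=\Tr(z_e^2z_o^2)+u^2\geq u^2$. Using \eqref{eq:parity} again, we obtain
\[
u^2\leq\Tr(y^2z_o^2)+\Tr\big((z^2-y^2)z_o^2\big)\leq\tfrac12\delta^2+\delta u.
\]
Hence $u\leq2\delta$ and $\|z_o\|_4=\sqrt u\leq2\sqrt\delta$.

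Since $JzJ=z-2z_o$, we have $\Tr((z-2z_o)\tilde x^3)=-\Tr(zx^3)$. Since $x-\tilde x=2x_e$, we have $x^3-\tilde x^3=2(x_ex^2+\tilde xx_ex+\tilde x^2x_e)$. Together these give
\[
\Tr(zx^3)=\Tr(zx_ex^2)+\Tr(z\tilde xx_ex)+\Tr(z\tilde x^2x_e)+\Tr(z_o\tilde x^3).
\]
By the estimates above, the first, third and fourth terms are at most $2\sqrt\delta$ in absolute value. The second term equals $\Tr(x_ez\,x\tilde x)+\Tr(\tilde xx_e[x,z])$, which is at most $2\sqrt\delta+\delta$ in absolute value. The total is at most $9\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
We first prove trace-positivity. The case $x=z=0$ is clear. Otherwise we scale so that $\Tr x^4+\Tr z^4=1$. Then
\[
\Tr f(x,y,z)=1-4\Tr(zx^3)+10^7\delta^2,\qquad |\Tr(zx^3)|\leq1.
\]
If $\delta\leq36^{-2}$, then $4|\Tr(zx^3)|\leq1$ by Lemma \ref{le:odd}. If $\delta>36^{-2}$, then $10^7\delta^2>4$. In both cases the trace is non-negative.

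Now define a functional $\ell$ on the words of length at most four in $X,Y$, taken up to rotation and reversal, by
\[
\ell(1)=\ell(X^2)=\ell(X^3)=\ell(Y^2)=\ell(Y^4)=\ell(X^2Y^2)=1,\qquad\ell(X^4)=2,\qquad\ell(XYXY)=-1,
\]
and by $\ell=0$ on all other classes. Let $e_0,\ldots,e_3$ be orthonormal vectors, and put
\begin{gather*}
\varphi(1)=\varphi(Y^2)=e_0,\qquad\varphi(X)=e_1,\qquad\varphi(Y)=e_2,\\
\varphi(X^2)=e_0+e_1,\qquad\varphi(XY)=-\varphi(YX)=e_3.
\end{gather*}
Comparing entries shows that $\ell(u^*v)=\varphi(u)\cdot\varphi(v)$ for all words $u,v$ of length at most two. Therefore $g\mapsto\ell(g(X,Y,1))$ is a functional on $\mathcal{T}_{3,4}$ which is non-negative on $\Theta_{3,4}$. It vanishes on $D$, because $\varphi(XY+YX)=\varphi(Y^2-1)=0$. Its value on $f$ is $2+1-4=-1$. Hence $f\notin\Theta_{3,4}$.
\end{proof}

\begin{remark}
Singular tracial moment matrices without a representing measure, like the one above, were studied by Bhardwaj and Zalar \cite{BZ}. Our proof also shows that the inhomogeneous quartic $f(X,Y,1)$ is trace-positive and is not a sum of Hermitian squares and commutators. This conflicts with the theorem on bivariate quartics stated in \cite{BK}. That theorem is used nowhere in this article, and it is the reason why we proved Proposition \ref{prop:24} directly.
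\end{remark}

\subsection{The classification}
The preceding results combine to the tracial counterpart of Hilbert's theorem for forms.

\begin{thm}\label{thm:class}
Let $n,d\geq1$. Then $\Theta_{n,2d}=\mathcal{P}_{n,2d}$ if and only if $n=1$, $d=1$ or $(n,2d)=(2,4)$.
\end{thm}
\begin{proof}
The case $n=1$ is trivial. A quadratic form is equivalent to $\sum_{i,j}a_{ij}X_iX_j$ with $(a_{ij})$ symmetric. If it is trace-positive, evaluation at scalars shows that $(a_{ij})$ is positive semidefinite, so the form lies in $\Theta_{n,2}$. The case $(2,4)$ is Proposition \ref{prop:24}.

A form in $\mathcal{P}_{n,2d}\setminus\Theta_{n,2d}$ remains trace-positive when regarded as a form in more variables. It still has no certificate, since the new variables can be set to zero. So Theorem \ref{thm:binary} gives strict inclusion for $n\geq2$ and $d\geq3$, and Theorem \ref{thm:ternary} gives it for $n\geq3$ and $d=2$.
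\end{proof}

\begin{cor}
The least degree of a trace-positive binary form which is not a sum of Hermitian squares and commutators is six.
\end{cor}

The examples of this section have non-zero abelianization. For the quartic this is forced by Theorem \ref{thm:quartic}, and for the sextic by Keren's theorem \cite{Keren}. We do not know whether the two cones agree on $\mathcal{T}^0_{2,8}$ or on $\mathcal{T}^0_{3,6}$.

\begin{thebibliography}{99}

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math., Vol.~III, Amer. Math. Soc., 1961, 7--38.

\bibitem{BM} R.~G. Bettiol and R.~A.~E. Mendes, \emph{Strongly nonnegative curvature}, Math. Ann. 368 (2017), 971--986.

\bibitem{BZ} A.~Bhardwaj and A.~Zalar, \emph{The singular bivariate quartic tracial moment problem}, Complex Anal. Oper. Theory 12 (2018), 1057--1142.

\bibitem{Blekherman} G.~Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. 25 (2012), 617--635.

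\bibitem{BCKP} S.~Burgdorf, K.~Cafuta, I.~Klep and J.~Povh, \emph{The tracial moment problem and trace-optimization of polynomials}, Math. Program. 137 (2013), 557--578.

\bibitem{BK} S.~Burgdorf and I.~Klep, \emph{Trace-positive polynomials and the quartic tracial moment problem}, C. R. Math. Acad. Sci. Paris 348 (2010), 721--726.

\bibitem{EL} R.~Exel and T.~Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. 106 (1989), 913--915.

\bibitem{Haegele} D.~H\"agele, \emph{Proof of the cases $p\leq7$ of the Lieb--Seiringer formulation of the Bessis--Moussa--Villani conjecture}, J. Stat. Phys. 127 (2007), 1167--1171.

\bibitem{HL} M.~B. Hastings and T.~A. Loring, \emph{Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}, J. Math. Phys. 51 (2010), 015214.

\bibitem{Helton} J.~W. Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. 156 (2002), 675--694.

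\bibitem{Hilbert} D.~Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{HJ} C.~J. Hillar and C.~R. Johnson, \emph{On the positivity of the coefficients of a certain polynomial defined by two positive definite matrices}, J. Stat. Phys. 118 (2005), 781--789.

\bibitem{Keren} D.~Keren, \emph{Homogeneous symmetric trace-positive sextics with vanishing abelianization are sums of Hermitian squares and commutators}, arXiv:2610.12490 (2026).

\bibitem{KS1} I.~Klep and M.~Schweighofer, \emph{Connes' embedding conjecture and sums of Hermitian squares}, Adv. Math. 217 (2008), 1816--1837.

\bibitem{KS2} I.~Klep and M.~Schweighofer, \emph{Sums of Hermitian squares and the BMV conjecture}, J. Stat. Phys. 133 (2008), 739--760.

\bibitem{Kostant} B.~Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. 170, Springer, 1970, 87--208.

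\bibitem{LT} E.~H. Lieb and W.~Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, Studies in Mathematical Physics, Princeton Univ. Press, 1976, 269--303.

\bibitem{McCullough} S.~McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. 326 (2001), 193--203.

\bibitem{Panati} G.~Panati, \emph{Triviality of Bloch and Bloch--Dirac bundles}, Ann. Henri Poincar\'e 8 (2007), 995--1011.

\bibitem{Quarez} R.~Quarez, \emph{Trace-positive non-commutative polynomials}, Proc. Amer. Math. Soc. 143 (2015), 3357--3370.

\bibitem{Robinson} R.~M. Robinson, \emph{Some definite polynomials which are not sums of squares of real polynomials}, Selected Questions of Algebra and Logic, Nauka, Novosibirsk, 1973, 264--282.

\bibitem{Thorpe} J.~A. Thorpe, \emph{On the curvature tensor of a positively curved 4-manifold}, Proc. 13th Biennial Seminar of the Canadian Math. Congress, Vol.~2, 1972, 156--159.

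\bibitem{Zoltek} S.~M. Zoltek, \emph{Nonnegative curvature operators: some nontrivial examples}, J. Differential Geom. 14 (1979), 303--315.

\end{thebibliography}
\end{document}
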